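\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\begin{document}

\def\MM{{\mathcal M}}

\title{\bf{A counting argument for small index subgroups of mapping class groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Paris showed that, in genus $\rho\ge 3$, every proper subgroup of the mapping class group has index
greater than $4\rho+4$. We give a short proof of this theorem, using only textbook facts about Dehn
twists. It shows that the index is at least $6\rho$.
\end{abstract}

\bigskip\noindent
In this note, surfaces are compact, connected and oriented, and they may have boundary. The elements
of the {\it mapping class group} $\MM(\Sigma)$ of a surface $\Sigma$ are the isotopy classes of the
orientation-preserving homeomorphisms of $\Sigma$ that fix $\partial\Sigma$ pointwise. Our general
reference is \cite{FM}.

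\bigskip\noindent
Being residually finite \cite{Grossman}, $\MM(\Sigma)$ has many subgroups of finite index, and one
may ask how small the index can be. For closed surfaces of genus $\rho\ge 3$, Paris \cite{Paris}
excluded all indices from $2$ to $4\rho+4$. Since $4\rho+4<6\rho$, his theorem is contained in the
following one.

\bigskip\noindent
{\bf Theorem 1.} {\it If $\Sigma$ has genus $\rho\ge 3$, then every proper subgroup of $\MM(\Sigma)$
has index at least $6\rho$.}

\bigskip\noindent
{\bf Remark.} Our contribution is the proof, not the bound. Paris relies on the classification, by
Artin \cite{Artin} and Lin \cite{Lin}, of the actions of the braid group on $n$ strands on at most
$2n$ points, and then rules out six cases. Berrick, Gebhardt and Paris \cite{BGP} later found the
exact minimal index, $2^{\rho-1}(2^\rho-1)$, by a much longer induction that uses computer
calculations in low genus. Kolay \cite{Kolay} gave an elementary proof of the sharp bound for
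{\it normal} subgroups. None of these results is used here.

\bigskip\noindent
The idea is that, in a nontrivial action on fewer than $6\rho$ points, $\rho$ disjoint handles of
$\Sigma$ would give $\rho$ disjoint sets of at least six points each. We do not know of an earlier
appearance of this count. The framework, an induction on the genus through centralizers of Dehn
twists, is that of \cite{BGP} and, for linear representations, of Franks and Handel \cite{FH} and
Korkmaz \cite{Korkmaz}. As in \cite{Korkmaz}, we start the induction in genus $2$.

\bigskip\noindent
A {\it circle} is a simple closed curve in the interior of $\Sigma$, and $\tau_a$ is the Dehn twist
along the circle $a$. A {\it handle} is a pair $(a,b)$ of circles that meet transversely at exactly
one point. Both circles of a handle are nonseparating, and a surface of genus $\rho$ contains $\rho$
pairwise disjoint handles. Write $\Sigma_e$ and $\Sigma_{a,b}$ for the complements of thin open
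regular neighbourhoods of a nonseparating circle $e$ and of a handle $(a,b)$. Both are surfaces of
genus $\rho-1$. Extension by the identity maps $\MM(\Sigma_e)$ into the centralizer of $\tau_e$, and
$\MM(\Sigma_{a,b})$ into the centralizer of $\tau_a$ and $\tau_b$. Through these maps, the two groups
act on any set on which $\MM(\Sigma)$ acts.

\bigskip\noindent
All that we need about mapping class groups is the following classical statement (see
\cite[Chapters 1 and 3--5]{FM}, and also \cite[Section 3]{Korkmaz}).

\bigskip\noindent
{\bf Proposition 2.} {\it Let $\Sigma$ have genus $\rho\ge 2$.
\begin{enumerate}
\item
Twists along disjoint circles commute. Every handle $(a,b)$ satisfies the braid relation
$\tau_a\tau_b\tau_a=\tau_b\tau_a\tau_b$.
\item
The twists along nonseparating circles are all conjugate, and they generate $\MM(\Sigma)$. The pairs
$(\tau_a,\tau_b)$, where $(a,b)$ is a handle, are all conjugate as pairs.
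\item
Any two nonseparating circles are joined by a sequence of circles in which any two consecutive terms
form a handle.
\item
{\rm (Lantern relation)} If $\rho\ge 3$ and $e$ is a nonseparating circle, then there are
nonseparating circles $x_1,x_2,x_3,y_1,y_2,y_3$ of $\Sigma_e$ such that
\[
\tau_e\,\tau_{y_1}\tau_{y_2}\tau_{y_3}=\tau_{x_1}\tau_{x_2}\tau_{x_3}\quad\text{in }\MM(\Sigma)\,.
\]
\end{enumerate}}

\bigskip\noindent
{\bf Remark.} Part 4 is the configuration of Harer's proof that $\MM(\Sigma)$ is perfect (see
\cite[Section 5.1]{FM}). One takes a four-holed sphere $L\subset\Sigma$ with connected complement and
with boundary $e\cup y_1\cup y_2\cup y_3$. Each $x_i$ cuts $L$ into two pairs of pants. If $f$ is one
of the six circles $x_i,y_i$, then each component of $L\setminus f$ is attached to
$\Sigma\setminus L$ along some $y_j\ne f$. So $f$ does not separate $\Sigma_e$.

\bigskip\noindent
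By a {\it cycle} of a permutation $z$ of a finite set we mean an orbit of $\langle z\rangle$. Two
immediate facts will be used repeatedly.
\begin{itemize}
\item[(A)]
Two commuting permutations that satisfy the braid relation are equal.
\item[(B)]
A permutation that commutes with $z$ permutes the cycles of $z$, preserving their lengths. On a cycle
that it maps to itself, it acts as a power of $z$.
\end{itemize}

\bigskip\noindent
Following the terminology of \cite{Paris,BGP}, we call an action of $\MM(\Sigma)$ {\it cyclic} if all
twists along nonseparating circles act by the same permutation. The first lemma is well known (see
\cite[Section 3]{Korkmaz}).

\bigskip\noindent
{\bf Lemma 3.} {\it Let $\Sigma$ have genus $\rho\ge 2$.
\begin{enumerate}
\item
An action of $\MM(\Sigma)$ is cyclic if, for some handle $(a,b)$, the twists $\tau_a$ and $\tau_b$ act
by commuting permutations.
\item
If $\rho\ge 3$, then every cyclic action of $\MM(\Sigma)$ is trivial.
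\end{enumerate}}

\bigskip\noindent
{\bf Proof.} In Part 1, the twists $\tau_a$ and $\tau_b$ act alike by (A). The same then holds for
every handle by Proposition 2.2, and Proposition 2.3 shows that the action is cyclic. In Part 2, the
common permutation $w$ satisfies $w^4=w^3$ by the lantern relation. Hence all the generators in
Proposition 2.2 act trivially. \qed

\bigskip\noindent
The second lemma is a variant of \cite[Lemma 1.1]{BGP}, which concerns perfect groups that centralize
a permutation.

\bigskip\noindent
{\bf Lemma 4.} {\it Let $\Sigma$ have genus at least $2$. Let $\MM(\Sigma)$ act on a finite set $Y$,
and let $z$ be a permutation of $Y$ that commutes with the action. If the induced action on the set of
cycles of $z$ is cyclic, then so is the action on $Y$.}

\bigskip\noindent
{\bf Proof.} Take a handle $(a,b)$ and a nonseparating circle $c$ disjoint from it. The elements
$\tau_a\tau_c^{-1}$ and $\tau_b\tau_c^{-1}$ map each cycle of $z$ to itself, so they commute on $Y$ by
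(B). Since $\tau_c$ commutes with $\tau_a$ and $\tau_b$, it follows that $\tau_a$ and $\tau_b$ commute
on $Y$. Now apply Lemma 3.1. \qed

\bigskip\noindent
We come to the sets that are to be counted. For an action of $\MM(\Sigma)$ on a finite set $X$ and a
handle $(a,b)$, put
\[
D(a,b)=\{p\in X\mid \tau_a(p)\ne\tau_b(p)\}\,.
\]
This is the set of points moved by $\tau_a^{-1}\tau_b$.

\bigskip\noindent
{\bf Lemma 5.} {\it Let $\Sigma$ have genus $\rho\ge 2$, and let $\MM(\Sigma)$ act non-cyclically on
a finite set $X$. Then every handle $(a,b)$ satisfies $|D(a,b)|\ge 3$. If $\rho\ge 3$, then
$|D(a,b)|\ge 6$.}

\bigskip\noindent
{\bf Proof.} The permutation induced by $\tau_a^{-1}\tau_b$ is nontrivial by Lemma 3.1, and it is even
because $\tau_a$ and $\tau_b$ are conjugate. So it moves at least three points.

\bigskip\noindent
Now let $\rho\ge 3$. Choose a nonseparating circle $e$ disjoint from $a\cup b$, and let $Y$ be the set
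of points moved by $\tau_e$. This set is not empty, for otherwise all the conjugates of $\tau_e$ would
act trivially and the action would be cyclic. The group $\MM(\Sigma_e)$ preserves $Y$. If it acted
cyclically on $Y$, then the lantern relation would force $\tau_e$ to fix $Y$ pointwise, which is
absurd. By Lemma 4, its action on the set of cycles of $\tau_e$ in $Y$ is not cyclic either. The first
paragraph, applied to this action of $\MM(\Sigma_e)$, shows that $\tau_a^{-1}\tau_b$ moves at least
three of these cycles. Each of the three has at least two points and is contained in $D(a,b)$. \qed

\bigskip\noindent
{\bf Proposition 6.} {\it Let $\Sigma$ have genus $\rho\ge 2$, and let $\MM(\Sigma)$ act
non-cyclically on a finite set $X$. Then $|X|\ge 6$ if $\rho=2$, and $|X|\ge 6\rho$ if $\rho\ge 3$.}

\bigskip\noindent
{\bf Proof.} We argue by induction on $\rho$. Suppose that $X$ is smaller than stated. We show that
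\[
D(a,b)\cap D(c,d)=\emptyset\quad\text{for any two disjoint handles $(a,b)$ and $(c,d)$.}\tag{$*$}
\]
This gives a contradiction: by $(*)$ and Lemma 5, a family of $\rho$ disjoint handles accounts for at
least $3+3$ points of $X$ if $\rho=2$, and for at least $6\rho$ points if $\rho\ge 3$.

\bigskip\noindent
Fix two disjoint handles $(a,b)$ and $(c,d)$, and let $G=\langle\tau_a,\tau_b\rangle$.

\bigskip\noindent
{\bf Step 1:} {\it For every $z\in G$, the twists $\tau_c$ and $\tau_d$ agree on the union $Y$ of the
cycles of $z$ of length at least $3$.}

\bigskip\noindent
The group $\MM(\Sigma_{a,b})$ contains $\tau_c$ and $\tau_d$. It commutes with $z$, so it preserves
$Y$. If $\rho=2$, then $|X|<6$, so $Y$ consists of at most one cycle, and the claim follows from (B)
and (A). If $\rho\ge 3$, then $Y$ consists of fewer than $2\rho$ cycles. We have $2\rho=6$ for
$\rho=3$, and $2\rho\le 6(\rho-1)$ for $\rho\ge 4$. By induction, $\MM(\Sigma_{a,b})$ therefore acts
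cyclically on the set of these cycles. By Lemma 4, it acts cyclically on $Y$, and the claim follows.

\bigskip\noindent
{\bf Step 2:} {\it The twists $\tau_a$ and $\tau_b$ agree on $D(c,d)$.}

\bigskip\noindent
The group $G$ commutes with $\tau_c^{-1}\tau_d$, so it preserves $D(c,d)$. By Step 1, no element of
$G$ has a cycle of length at least $3$ in $D(c,d)$. Thus $G$ acts on $D(c,d)$ through a group in which
every element has square $1$. Such a group is abelian, so $\tau_a$ and $\tau_b$ agree on $D(c,d)$ by
(A). This is $(*)$. \qed

\bigskip\noindent
{\bf Proof of Theorem 1.} Let $H$ be a subgroup of $\MM(\Sigma)$ of index less than $6\rho$. The
action of $\MM(\Sigma)$ on the cosets of $H$ is cyclic by Proposition 6, and hence trivial by Lemma
3.2. So $H=\MM(\Sigma)$. \qed

\bigskip\noindent
{\bf Remark.} The same argument gives an exponential bound, though not the sharp one of \cite{BGP}:
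for $\rho\ge 2$, a non-cyclic action needs at least $2\cdot 3^{\rho-1}$ points. For $\rho=2,3$ this is
Proposition 6. Let $\rho\ge 4$, and consider a non-cyclic action on fewer than $2\cdot 3^{\rho-1}$
points. In Step 1 there are now fewer than $2\cdot 3^{\rho-2}$ cycles, so, by induction, both steps
remain valid and $(*)$ holds. By $(*)$ and Lemma 3, the group $\MM(\Sigma_{a,b})$ acts on $D(a,b)$
cyclically, and hence trivially. But the proof of Lemma 5 finds points of $D(a,b)$ that are moved by
$\tau_e$, for a circle $e$ in $\Sigma_{a,b}$. This is a contradiction. So $6\rho$ may be replaced by
$2\cdot 3^{\rho-1}$ in Theorem 1.

\end{document}
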